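# The modulus of convexity of the discrete harmonic map energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the discrete energy of maps from a closed manifold to a closed negatively curved manifold is strongly convex on every mesh exactly when the homotopy class does not factor through a graph. For maps of nonzero degree between surfaces, with the usual weights, the modulus of convexity on a mesh of size $r$ is asymptotic to $2\pi/(\mathrm{Area}\cdot\log(1/r))$. It has the same order for hyperbolic targets of any dimension. In variable curvature it can be almost as small as $r^2$, and no smaller. We also show that the smooth energy is strongly convex on no homotopy class, which disproves a conjecture of Gaster, Loustau and Monsaingeon.

**Key words and phrases:** Harmonic maps · Convexity · Discrete geometry · Geodesic flow · Heat flow

## Introduction

When $N$ has nonpositive curvature, the energy
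$$E(f)=\frac12\int_M\|df\|^2$$
of maps $f\colon M\to N$ is convex along geodesic homotopies. This underlies the existence and uniqueness theorems of Eells–Sampson [ES] and Hartman [Har]. To compute a harmonic map, one triangulates $M$ and minimizes a discrete energy. It then helps to have a positive lower bound for the Hessian, valid on the whole homotopy class. The best such bound is the *modulus of convexity* $\alpha$, and the energy is *strongly convex* if $\alpha>0$.

Gaster, Loustau and Monsaingeon [GLM1, Theorem 3.20] proved that the discrete energy is strongly convex when $M$ and $N$ are closed surfaces, $N$ has nonpositive curvature and nonzero Euler characteristic, and the degree is nonzero. Their bound is
$$\alpha\ge \frac{1}{9A\big(1+\sqrt{D/\Omega}\big)^2},$$
where $A$ is the total vertex weight, $\Omega$ the least edge weight and $D$ the diameter of the graph. On a mesh of size $r$ this has order $r$. In [GLM2, §4.1] they expect strong convexity on every mesh in higher dimensions too. They also conjecture [GLM1, Conjecture 3.6] that, for negatively curved $N$, the smooth energy is strongly convex on every homotopy class containing no map of rank everywhere at most $1$.

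We know of no later improvement of this bound. Related work concerns uniqueness of discrete minimizers [HS], the distance between homotopic maps [KKS], and the heat flow near a nondegenerate harmonic map [Sle].

Let us describe our results. The manifolds $M$ and $N$ are closed, of dimension at least $2$. A homotopy class is *essential* if the induced homomorphism $\pi_1M\to\pi_1N$ does not factor through a free group. We first settle the qualitative question in all dimensions.

**Theorem** (Theorem 3.3). *Let $N$ be negatively curved. The discrete energy is strongly convex on every mesh of $M$ if and only if the homotopy class is essential. This holds if and only if the class contains no smooth map of rank everywhere at most $1$.*

In the setting of [GLM1] we find the exact asymptotics. Regular meshes are the quasi-uniform ones of Definition 1.1.

**Theorem** (Theorem 3.5). *Let $M,N$ be oriented surfaces, with $N$ nonpositively curved and $\chi(N)\neq0$. In a class of nonzero degree, on regular geodesic meshes of size $r\to0$ with area and cotangent weights,*
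$$\alpha\sim\frac{2\pi}{\operatorname{Area}(M)\,\log(1/r)}.$$

In higher dimensions the rate depends on the metric of the target.

**Theorem** (Theorems 4.4 and 4.5). *Let $N$ be negatively curved and the class essential. On regular meshes of small size $r$,*
$$c\,r^2\le\alpha\le \frac{C}{\log(1/r)}.$$
*If $N$ is hyperbolic, then $\alpha\ge c/\log(1/r)$. For every $\varepsilon>0$ there is an example with $\dim M=2$, $\dim N=3$ and $\alpha\le Cr^{2-\varepsilon}$.*

The smooth conjecture fails in every instance.

**Theorem** (Theorem 2.4). *If $N$ is negatively curved, the smooth energy is not strongly convex on any component of $C^\infty(M,N)$.*

Both ends of the range in the third theorem are thus optimal, the lower one up to $r^{\varepsilon}$. We do not determine the rate for each individual target of variable curvature. Our upper bounds use maps that travel very far in the target, and say nothing about the Hessian on a fixed sublevel set of the energy.

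The proofs start from one observation: the second variation along an edge is small when the vector field is nearly parallel and nearly tangent to the edge. In §2 we build such fields away from a set of codimension two, which a logarithmic cutoff then removes. The construction is a form of the classical accessibility of geodesic flows along stable and unstable leaves. In §3 we show that such a field on a whole mesh forces the map to have small area. Small area gives a factorization through a graph, by the Federer–Fleming argument [FF] familiar from systolic geometry [Gro, KRS]. For surfaces we sharpen the Euler class argument of [GLM1], whose authors credit N. Tholozan with key ideas. The sharp bound for hyperbolic targets, in §4, uses a random coding of geodesics. It combines product cross-sections, as in [Bow, CLT], with random radii, as in the random partitions of [CKR]. The consequence for the discrete heat flow is in §5.

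## 1. Discretization

Throughout, $M$ and $N$ are closed connected Riemannian manifolds of dimension at least $2$, $m=\dim M$, and $N$ has nonpositive sectional curvature. We write $X$ for the universal cover of $N$ and $\Gamma=\pi_1N$. A homotopy class is given by a homomorphism $\rho\colon\pi_1M\to\Gamma$. Positive constants $c,C$ may change from line to line. They depend only on $M$, $N$ and the constant $\Lambda$ below.

### 1.1 Meshes and the discrete energy

We follow the formalism of [GLM1]. A *mesh* is a $\pi_1M$-invariant triangulation of $\tilde M$, with invariant positive weights $\mu_x$ on vertices and $\omega_e$ on edges. Sums and counts are taken over $\pi_1M$-orbits. Put $A=\sum\mu_x$ and $\Omega=\min\omega_e$. The energy of a $\rho$-equivariant map $f$ from the vertices to $X$ is
$$E(f)=\frac12\sum_{e=xy}\omega_e\,d(f(x),f(y))^2 .$$

A *field* is a $\rho$-equivariant map $V$ from the vertices to $TX$. It is a tangent vector at the map given by its foot points, with $\|V\|^2=\sum\mu_x|V_x|^2$. For $v,w\in TX$ and an edge $e=xy$, set
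$$Q(v,w)=\frac{d^2}{dt^2}\Big|_{t=0}\frac12 d(\exp tv,\exp tw)^2,\qquad Q_e(V)=Q(V_x,V_y).$$
The Hessian of $E$ and the modulus of convexity are
$$H(V)=\sum_e\omega_eQ_e(V),\qquad \alpha=\inf_{V\ne0}\frac{H(V)}{\|V\|^2}.$$
Rescaling the metric of $N$ does not change $\alpha$.

For an invariant function $a$ on the vertices, put $\mathcal D(a)=\sum\omega_{xy}(a_x-a_y)^2$. The *resistance* $R$ is the least constant such that $(\max a-\min a)^2\le R\,\mathcal D(a)$ for all $a$. By Cauchy–Schwarz, $R\le D/\Omega$, where $D$ is the diameter of the quotient graph.

**Definition 1.1.** A mesh is *$\Lambda$-regular of size $r$* if:

- the triangulation is $\Lambda$-bi-Lipschitz when each simplex is a regular Euclidean simplex of side $r$;
- all the numbers $\mu_x/r^m$ and $\omega_e/r^{m-2}$ lie in $[1/\Lambda,\Lambda]$.

If $m=2$, the mesh is *standard* if its edges are geodesic, $\mu_x$ is a third of the area of the star of $x$, and $\omega_e$ is half the sum of the cotangents of the two angles opposite $e$.

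We always fix $\Lambda$ and take $r$ small. A regular mesh has bounded valence, and its barycentric coordinates are $C/r$-Lipschitz. Let $\hat a$ be the piecewise linear extension of $a$, and $\bar a$ its mean. Comparison on each simplex and the Poincaré inequality of $M$ give
$$\int_M|d\hat a|^2\le C\mathcal D(a),\qquad \sum\mu_x(a_x-\bar a)^2\le C\mathcal D(a). \tag{1}$$

On standard regular meshes we interpolate in Riemannian barycentric coordinates. Then, uniformly in $a$,
$$\int_M|d\hat a|^2=(1+o(1))\,\mathcal D(a)\qquad(r\to0). \tag{2}$$
Indeed, after rescaling by $1/r$ the triangles are uniformly nondegenerate and asymptotically flat, and for flat triangles equality is the cotangent formula [PP].

By a *2-complex* we mean a simply connected simplicial complex which is a union of triangles, with a free cocompact action of $\pi_1M$. The 2-skeleton of a mesh is an example. Fields, edge weights, $H$ and $R$ make sense on any 2-complex.

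### 1.2 The second variation along an edge

Let $v\in T_pX$ and $w\in T_qX$. Let $\gamma\colon[0,1]\to X$ be the geodesic from $p$ to $q$, of length $\ell$, and let $P$ be parallel transport from $q$ to $p$. By the second variation formula and the index lemma, $Q(v,w)$ is the minimum of
$$I(W)=\int_0^1|W'|^2-\langle \mathrm{Rm}(W,\dot\gamma)\dot\gamma,W\rangle$$
over fields $W$ along $\gamma$ with end values $v,w$. The minimum is attained at the Jacobi field. Both terms are nonnegative, and we read off the following facts.

- **(Q1)** $Q(v,w)\ge|v-Pw|^2\ge(|v|-|w|)^2$, and $Q(v,w)=|v-w|^2$ if $p=q$. In particular $\mathcal D(|V|)\le H(V)$.
- **(Q2)** If $v=a\dot g(t)$ and $w=a'\dot g(t')$ for a unit speed geodesic $g$, then $Q(v,w)=(a-a')^2$.
- **(Q3)** If $\sec\le-1$, then $Q(v,w)\ge \ell\tanh\ell\,|v^\perp|^2$, where $v^\perp$ is the component normal to $\gamma$. Indeed, $\ell\tanh\ell$ is the minimum of $\int_0^1y'^2+\ell^2y^2$ subject to $y(0)=1$.
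- **(Q4)** $Q(v,w)\le|v-Pw|^2+C\ell^2(|v|+|w|)^2$, by linear interpolation.

The next lemma reduces lower bounds to the case of unit fields.

**Lemma 1.2.** *Let $V\neq0$ be a field on an edge-weighted 2-complex, and let $\sigma=\max|V|$. Either $H(V)\ge\sigma^2/(4R)$, or $V$ has no zero and $Q_e(V/|V|)\le40\,Q_e(V)/\sigma^2$ for every edge $e$.*

*Proof.* If $H(V)<\sigma^2/(4R)$, then $\sigma/2\le|V|\le\sigma$ by (Q1). Let $J$ be the Jacobi field with end values $V_x,V_y$. Since $|J|$ is convex, $|J|\le\sigma$. Let $\varphi$ be the affine function with end values $1/|V_x|$ and $1/|V_y|$. Then $\varphi\le2/\sigma$, and $|\varphi'|\le4\sqrt{Q_e(V)}/\sigma^2$ by (Q1). Hence
$$Q_e(V/|V|)\le I(\varphi J)\le 2\max\varphi^2\,I(J)+2\varphi'^2\sigma^2\le40\,Q_e(V)/\sigma^2.\qquad\square$$

### 1.3 Maps that factor through graphs

Let $Y$ be $M$ or $N$, with a fixed smooth triangulation. Let $\lambda_v$ be the barycentric coordinates of a point, and let $\lambda_{(1)}\ge\lambda_{(2)}\ge\lambda_{(3)}$ be the three largest. Put
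$$s=\lambda_{(1)}-\lambda_{(3)},\qquad \Pi=\frac{\sum_v(\lambda_v-\lambda_{(3)})_+\,v}{\sum_v(\lambda_v-\lambda_{(3)})_+}.$$
The function $s\colon Y\to[0,1]$ is Lipschitz. Where $s\le t$, two independent affine functions on a top-dimensional simplex are at most $t$ in absolute value. Hence
$$\operatorname{vol}\{s\le t\}\le Ct^2. \tag{3}$$
On $\{s>0\}$, the map $\Pi$ takes values in the 1-skeleton, is homotopic to the inclusion, and has local Lipschitz constant at most $C/s$.

We also need a *random diffeomorphism* $\Phi$ of $Y$. Choose finitely many vector fields $Z_i$ spanning every tangent space. Let $\Phi$ be the time-one flow of $\sum t_iZ_i$, with $(t_i)$ uniform in a small ball. Then $\Phi$ is $C$-Lipschitz and isotopic to the identity. Since $(t_i)\mapsto\Phi(y)$ is a submersion,
$$\mathbb P(\Phi(y)\in B)\le C\operatorname{vol}B \tag{4}$$
for every point $y$ and Borel set $B$.

**Lemma 1.3.** *There is $a_0=a_0(N)>0$ such that every continuous map from a finite complex to $N$, whose image has 2-dimensional Hausdorff measure less than $a_0$, is homotopic to a map into a graph.*

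*Proof.* Cover the image by sets $Y_i$ of diameters $d_i$ with $\sum d_i^2\le Ca_0$, and pick $y_i\in Y_i$. If $\Phi(Y_i)$ meets $\{s=0\}$, then $s(\Phi(y_i))\le Cd_i$. By (3) and (4), this has probability at most $Cd_i^2$. For small $a_0$, some $\Phi$ therefore moves the image into $\{s>0\}$. Compose with $\Pi$. $\square$

**Corollary 1.4.** *The homomorphism $\rho$ is essential if and only if its homotopy class contains no smooth map of rank everywhere at most $1$.*

*Proof.* Such a map sends the 2-skeleton of $M$ to a set of zero area, so $\rho$ is inessential by Lemma 1.3. Conversely, suppose that $\rho$ is induced by a map through a finite wedge of circles. Make the map to the wedge transverse to one point of each circle, and collapse the complement of collars of the preimage hypersurfaces to the base point. Then compose with smooth loops in $N$ that are constant near their ends. The result is smooth, of rank at most $1$. $\square$

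## 2. Maps with small Hessian

In this section we prove the upper bounds, first for meshes and then in the smooth setting. We assume only that $X$ is Gromov hyperbolic. This holds if $N$ is negatively curved, or is a surface with $\chi(N)\ne0$.

### 2.1 Zigzags

Two unit vectors *differ by a flow* if they lie on one orbit of the geodesic flow. They *differ by an $\varepsilon$-turn* if they have the same foot point and make an angle at most $\varepsilon$.

**Lemma 2.1.** *For every $\varepsilon>0$, any two unit vectors $u,u'\in T^1X$ are joined by a chain of seven steps, each a flow or an $\varepsilon$-turn.*

*Proof.* Let $p,p'$ be the foot points. Choose $\zeta\in\partial X$ different from the forward endpoints of $u$ and $u'$. Let $p_1=\exp Tu$ and $p_3=\exp Tu'$, and let $p_2$ lie at distance $T$ from $p$ on the ray to $\zeta$. By hyperbolicity, $[p_1,p_2]$ and $[p_2,p_3]$ pass at a distance from $p$ that is bounded independently of $T$. So the angles of the broken geodesic $p\,p_1p_2p_3\,p'$ at $p_1,p_2,p_3$ are $O(1/T)$.

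Flow $u$ forward to $p_1$, and turn it to point away from $p_2$. Flow backward to $p_2$, and turn to point toward $p_3$. Flow forward to $p_3$, and turn to point away from $p'$. Flow backward to $u'$. For large $T$ the three turns are $\varepsilon$-turns. $\square$

Let $G$ be a graph with edges of length $1$, on which a group $G_0$ acts freely with finitely many orbits of edges. Let $\rho_1\colon G_0\to\Gamma$ be a homomorphism. Cut each edge into seven equal parts, choose unit vectors equivariantly at the original vertices, and apply Lemma 2.1 to one edge in each orbit. We get a $\rho_1$-equivariant Lipschitz map
$$u_\varepsilon\colon G\to T^1X$$
which on each part performs a flow or an $\varepsilon$-turn, at constant speed.

**Proposition 2.2.** *Suppose $\rho=\rho_1\circ\rho_0$. Let $\Pi$ be a $\rho_0$-equivariant map from the vertices of a mesh to $G$, and let $\varphi\not\equiv0$ be an invariant function on the vertices with values in $[0,1]$. Assume that $d(\Pi x,\Pi y)<1/7$ for every edge $xy$ with $\varphi_x>0$. Then*
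$$\alpha\le\frac{\mathcal D(\varphi)}{\sum\mu_x\varphi_x^2}.$$

*Proof.* Choose equivariantly a subdivision vertex $x^*$ of $G$ nearest to $\Pi x$, and put $V_x=\varphi_x\,u_\varepsilon(x^*)$. If $xy$ is an edge with $\varphi_x>0$, then $x^*$ and $y^*$ are equal or adjacent. So (Q1) and (Q2) give $Q_{xy}(V)\le(\varphi_x-\varphi_y)^2+\varepsilon^2$. This also holds when $\varphi_x=\varphi_y=0$. Let $\varepsilon\to0$. $\square$

### 2.2 The discrete energy

**Theorem 2.3.**

1. *If $\rho$ is inessential, then $\alpha=0$ on every mesh whose edges are sufficiently short.*
2. *For every $\rho$, we have $\alpha\le C/\log(1/r)$ on regular meshes of small size $r$.*

*Proof.* (1) Factor $\rho$ through a free group $G_0$ of finite rank, with Cayley tree $G$. There is an equivariant Lipschitz map $\Pi\colon\tilde M\to G$. Apply Proposition 2.2 with $\varphi=1$.

(2) Lift $s$ and $\Pi$ from §1.3 to $\tilde M$. Let $G$ be the lifted 1-skeleton, with $G_0=\pi_1M$, and extend $\Pi$ equivariantly in any way to mesh vertices where $s=0$. Put
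$$\varphi=\frac{(\log(s/t))_+}{\log(1/t)}, \tag{5}$$
where $t=C_1r$ and $C_1$ is a large constant. If $xy$ is an edge with $\varphi_x>0$, then $s\ge s(x)/2\ge t/2$ along it. Hence $d(\Pi x,\Pi y)<1/7$ and
$$|\varphi_x-\varphi_y|\le \frac{Cr}{s(x)\log(1/t)}.$$
By (3), at most $C4^jt^2r^{-m}$ vertices have $2^jt<s\le2^{j+1}t$. Each of these $O(\log(1/t))$ ranges contributes at most $C/\log^2(1/t)$ to $\mathcal D(\varphi)$. So $\mathcal D(\varphi)\le C/\log(1/r)$. Finally, $\varphi\ge1/2$ on $\{s\ge1/2\}$, so $\sum\mu_x\varphi_x^2\ge c$. $\square$

### 2.3 The smooth energy

The Hessian of the smooth energy at $f$, for the $L^2$ metric, is
$$H(V)=\int_M|\nabla V|^2-\operatorname{tr}\langle\mathrm{Rm}(V,df)df,V\rangle .$$

**Theorem 2.4.** *In every component of $C^\infty(M,N)$, the infimum of $H(V)/\int|V|^2$ over all maps $f$ and nonzero fields $V$ along $f$ is zero.*

*Proof.* Keep the notation of the last proof, with $t\le1/4$ now arbitrary. Put $U=u_\varepsilon\circ\Pi$ on $\{s>0\}\subset\tilde M$. There is a $\rho$-equivariant Lipschitz map $f\colon\tilde M\to X$ that equals the foot point of $U$ on $\{s\ge t\}$. To obtain it, interpolate along geodesics, over $t/2\le s\le t$, with any smooth equivariant map.

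Let $V=\varphi U$, extended by zero. Almost everywhere on $\{s>t\}$, the image of $df$ lies in $\mathbb RU$, and $|\nabla U|\le C\varepsilon/t$. The curvature term therefore vanishes, and (3) gives
$$H(V)=\int|d\varphi|^2+\varphi^2|\nabla U|^2\le\frac{C}{\log(1/t)}+\frac{C\varepsilon^2}{t^2},\qquad\int|V|^2\ge c.$$
Choose $t$ small, and then $\varepsilon$.

It remains to smooth. The field $V$ descends to a Lipschitz map $M\to TN$. It can be approximated by smooth maps, uniformly and in $W^{1,2}$. The integrand of $H$ is quadratic in the derivative of this map, with coefficients continuous in its value. So both integrals converge, and the homotopy class is eventually unchanged. $\square$

## 3. Strong convexity of the energy

In §3.1 we show that a unit field with small second variation on a triangle is almost tangent to a single geodesic. In §3.2 we deduce the criterion for strong convexity. Surfaces are treated in §3.3.

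### 3.1 Convexity estimates in negative curvature

Assume $-b^2\le\sec\le-1$. We use two standard consequences of comparison with constant curvature (see [BH]). First, for $y,z\in X\cup\partial X$,
$$\cosh d(p,[y,z])\le 1/\sin\big(\tfrac12\angle_p(y,z)\big). \tag{6}$$
Second, the unit vector field pointing toward $z\in X\cup\partial X$ has covariant derivative at most $C$ at distance at least $1/2$ from $z$. We give $T^1X$ the Sasaki metric, and write $g^\pm\in\partial X$ for the endpoints of an oriented geodesic $g$.

**Lemma 3.1.** *There are $\delta_0,C>0$ with the following property. Let $u_1,u_2,u_3$ be unit vectors at $p_1,p_2,p_3$, with $Q(u_i,u_j)\le\delta^2\le\delta_0^2$ for all $i,j$. Then there is a unit speed geodesic $g$ such that each $u_i$ is within $C\delta$ of $\dot g(\mathbb R)$. Moreover, $\angle_{p_i}(\pm u_i,g^\pm)\le C\delta$.*

*Proof.* Consider first two of the vectors, $u$ at $p$ and $u'$ at $q$, and let $\ell=d(p,q)$.

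*Short pairs.* Suppose $\ell\le2$, and put $z=\exp_p^{-1}q$ and $t=\langle z,u\rangle$. By (Q3), $|z-tu|\le C\delta$. The parallel transport of $u$ along the geodesic with initial velocity $z$ depends on $z$ in a uniformly Lipschitz way for $|z|\le2$. Together with (Q1), this shows that $u'$ is within $C\delta$ of the image of $u$ under the geodesic flow for time $t$. Here $|t|\le2$.

*Long pairs.* Suppose $\ell\ge1$. By (Q3) and (Q1), both $u$ and $u'$ make an angle at most $C\delta$ with the line $pq$, for a common orientation of that line.

If all three sides have length at most $2$, take $g$ tangent to $u_1$. Otherwise let $p_1p_3$ be a longest side, labelled so that $u_1$ and $u_3$ nearly follow the direction from $p_1$ to $p_3$. Let $g$ be this oriented line. If $p_2$ is within $1$ of $p_1$ or $p_3$, the statement on short pairs finishes the argument, because the flow is uniformly Lipschitz for bounded times.

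In the remaining case all pairs are long. The angles at $p_1$ and $p_3$ are at most $\pi/2$, since $p_1p_3$ is a longest side. Thus $u_1$ nearly points toward $p_2$, and $u_3$ nearly points away from $p_2$. It follows that, up to $C\delta$, the vector $u_2$ points both away from $p_1$ and toward $p_3$. The angle at $p_2$ is then at least $\pi-C\delta$, so $p_2$ is within $C\delta$ of $[p_1,p_3]$ by (6). The bound on the field pointing toward $p_3$ shows that $u_2$ is within $C\delta$ of $\dot g(\mathbb R)$.

The last assertion follows from the same bound for the fields pointing toward $g^\pm$. $\square$

### 3.2 The criterion for strong convexity

For a unit field $u$ on a 2-complex and a triangle $\tau$, put
$$\delta_\tau^2=\sum_{e\subset\tau}Q_e(u).$$

**Proposition 3.2.** *If $\rho$ is essential, every unit field on a 2-complex with $F$ triangles satisfies $\sum_\tau\delta_\tau\ge c$. Hence $\sum_\tau\delta_\tau^2\ge c/F$. The constants depend only on $N$.*

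*Proof.* We may assume that all $\delta_\tau\le\delta_0$. Map the vertices to the foot points of $u$, and the edges to geodesic segments. By Lemma 3.1, the three vertices of the image of $\tau$ lie within $C\delta_\tau$ of a geodesic $g$. Call them $x,y,z$, where the projection of $y$ to $g$ lies between the other two. By convexity, $[x,z]$ stays within $C\delta_\tau$ of $g$. So some $y'\in[x,z]$ has $d(y,y')\le C\delta_\tau$.

Fill the triangle with the geodesic cones over $[y,y']$ from $x$ and from $z$. A normal Jacobi field on $[0,\ell]$ vanishing at $0$ satisfies $|J(t)|\le|J(\ell)|\sinh t/\sinh\ell$, so $\int_0^\ell|J|\le|J(\ell)|$. Each cone therefore has area at most $d(y,y')$.

We obtain a map from the quotient complex to $N$ which induces $\rho$ and has area at most $C\sum\delta_\tau$. By Lemma 1.3 this area is at least $a_0$. The second inequality is Cauchy–Schwarz. $\square$

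**Theorem 3.3.** *Let $N$ be negatively curved. The following are equivalent:*

1. *The discrete energy is strongly convex on every mesh of $M$.*
2. *$\rho$ is essential.*
3. *The homotopy class contains no smooth map of rank everywhere at most $1$.*

*In that case, a mesh with $F$ triangles and at most $\nu$ triangles around each edge has*
$$\alpha\ge \frac{c_N\,\Omega}{\nu FA},$$
*where $c_N>0$ depends only on $N$.*

*Proof.* Corollary 1.4 gives (2)⇔(3), and Theorem 2.3 gives (1)⇒(2). Assume (2), and rescale so that $\sec\le-1$. Let $\|V\|=1$, so that $\sigma^2=\max|V|^2\ge1/A$. Apply Lemma 1.2 to the 2-skeleton. In the first case, $H(V)\ge\Omega/(12FA)$, because $R\le3F/\Omega$. In the second case, Proposition 3.2 for $V/|V|$ gives
$$\frac cF\le\sum_\tau\delta_\tau^2\le\frac{40\,\nu H(V)}{\Omega\sigma^2}.\qquad\square$$

### 3.3 Maps between surfaces

In this subsection $M$ and $N$ are oriented surfaces, $N$ has nonpositive curvature, $\chi(N)\ne0$, and $\rho$ has nonzero degree. The following lemma is the Euler class argument of [GLM1].

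**Lemma 3.4.** *Every field $V$ on a mesh satisfies $H(V)\ge\Omega\min|V|^2$.*

*Proof.* Assume $V$ has no zero. Extend its foot map to an equivariant piecewise smooth map $f$ with geodesic edges. Let $\kappa_\tau$ be the integral over $\tau$ of the pullback of the curvature form. Up to sign, this is the total curvature of a geodesic triangle. Gauss–Bonnet gives $|\kappa_\tau|\le\pi$ and $\sum\kappa_\tau=2\pi\chi(N)\deg\rho\neq0$.

For an oriented edge $xy$, let $\theta_{xy}$ be the signed angle from $V_y$ to the parallel transport of $V_x$. The sum of these angles around $\partial\tau$ is congruent to $\kappa_\tau$ modulo $2\pi$. If all $|\theta_{xy}|<\pi/3$, it equals $\kappa_\tau$, and summing over $\tau$ gives $\sum\kappa_\tau=0$. So some edge has $|\theta_{xy}|\ge\pi/3$. For this edge, (Q1) gives
$$Q_{xy}(V)\ge|V_x|^2+|V_y|^2-|V_x||V_y|\ge\min|V|^2.\qquad\square$$

**Theorem 3.5.** *On every mesh,*
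$$\alpha\ge\frac1{A\big(\sqrt R+\Omega^{-1/2}\big)^2}.$$
*On regular meshes of small size $r$, we have $c\le\alpha\log(1/r)\le C$. On standard regular meshes,*
$$\lim_{r\to0}\alpha\log(1/r)=\frac{2\pi}{\operatorname{Area}(M)}.$$

*Proof.* Let $\|V\|=1$, $a=|V|$ and $H=H(V)$. By (Q1) and Lemma 3.4,
$$A^{-1/2}\le\max a\le\min a+\sqrt{RH}\le\big(\Omega^{-1/2}+\sqrt R\big)\sqrt H.$$
This is the first assertion.

*Lower bounds on regular meshes.* Let $x$ be a vertex where $a$ is least, so $a_x\le C\sqrt H$. Take an isothermal coordinate $w$ centered at $x$ and defined for $|w|\le1$, with conformal factor bounded above and below independently of $x$. Let $a(t)$ be the mean of $\hat a$ on $|w|=t$.

The disc $|w|\le r$ meets boundedly many triangles, so $|a(r)-a_x|\le C\sqrt H$. The trace and Poincaré inequalities, with (1), give $|a(1)-\bar a|\le C\sqrt H$. Cauchy–Schwarz in polar coordinates gives
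$$|a(1)-a(r)|^2\le\frac{\log(1/r)}{2\pi}\int_M|d\hat a|^2.$$
Finally, $1\le\sqrt A\,\bar a+C\sqrt H$ by (1). Together,
$$A^{-1/2}\le\Big(\frac{\log(1/r)}{2\pi}\int_M|d\hat a|^2\Big)^{1/2}+C\sqrt H.$$
Now (1) gives $H\ge c/\log(1/r)$. On a standard mesh $A=\operatorname{Area}(M)$, and (2) gives $H\ge(2\pi-o(1))/(A\log(1/r))$.

*Upper bounds.* For regular meshes use Theorem 2.3. For the sharp constant, present $M$ as a polygon with center $z_0$ and identified sides. Radial projection retracts $M\setminus\{z_0\}$ onto a graph, with local Lipschitz constant at most $C/d(\cdot,z_0)$. Let $\Pi$ be its lift to $\tilde M$. In an isothermal coordinate $w$ at $z_0$, put
$$t=r\log(1/r),\qquad\varphi=\frac{(\log(|w|/t))_+}{\log(1/t)}\quad\text{for }|w|\le1,$$
and put $\varphi=1$ elsewhere. Since $r/t\to0$, Proposition 2.2 applies for small $r$, and $\sum\mu_x\varphi_x^2\to A$.

On a triangle inside $t<|w|<1$, the differential of $\varphi$ has relative oscillation $O(r/t)$. So $|d\hat\varphi|=(1+o(1))|d\varphi|$ there. The triangles that meet one of the two boundary circles contribute $O(1/\log^2(1/r))$ to the Dirichlet integral. By (2),
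$$\mathcal D(\varphi)=\frac{2\pi+o(1)}{\log(1/t)}=\frac{2\pi+o(1)}{\log(1/r)}.\qquad\square$$

**Remark 3.6.** Since $R\le D/\Omega$, the first bound implies that of [GLM1] whenever $D\ge1$. If $M$ is hyperbolic, the last assertion reads $\alpha\sim1/(|\chi(M)|\log(1/r))$. The degree hypothesis is necessary. Indeed, a map of degree zero can be deformed to miss a point [Kne], so Theorem 2.3(1) applies to it.

## 4. The modulus in higher dimensions

Proposition 3.2 charges each triangle an amount linear in $\delta_\tau$. For a sharp bound in constant curvature, the charge must be almost quadratic. We obtain this in §4.1 and §4.2, and pass to regular meshes in §4.3. In these three subsections $-b^2\le\sec\le-1$. The example of §4.4 shows that the pinching matters.

### 4.1 A random coding of geodesics

Write $p_v$ for the foot point of $v\in T^1X$. We identify an oriented geodesic $g$ with the pair $(g^-,g^+)$.

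Fix $\iota\in(0,1)$ such that every nontrivial element of $\Gamma$ moves every point by more than $\iota$. Fix $\eta\in(0,1/10)$ with $1/\cos2\eta<\cosh(\iota/10)$. By cocompactness there is a $\Gamma$-invariant set $\mathcal V\subset T^1X$, with finitely many orbits numbered $1,\dots,k$, such that the following holds. For every point $p$ of every geodesic $g$, some $v\in\mathcal V$ satisfies
$$d(p_v,p)<1,\qquad\angle(v,g^+)<\eta,\qquad\angle(-v,g^-)<\eta.$$

Choose random numbers $\eta_v^+,\eta_v^-$, uniform in $[\eta,2\eta]$, constant on $\Gamma$-orbits and otherwise independent. Put
$$S(g)=\{v\in\mathcal V:\ \angle(v,g^+)<\eta_v^+\ \text{ and }\ \angle(-v,g^-)<\eta_v^-\}.$$
Let $L(g)$ consist of those $v\in S(g)$ for which no $w\in S(g)$ with $d(p_v,p_w)\le\iota$ has a larger orbit number. For every outcome, $L$ is $\Gamma$-equivariant.

**Lemma 4.1.** *The foot points of $L(g)$ lie within $\iota/10$ of $g$, and are pairwise more than $\iota$ apart. Every point of $g$ is within $k+1$ of one of them. Thus projection to $g$ orders $L(g)$ as a bi-infinite sequence. In this order, $v$ precedes $w$ if and only if $\langle v,\exp_{p_v}^{-1}p_w\rangle>0$, a condition independent of $g$.*

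*Proof.* By (6), all foot points of $S(g)$ lie within $\iota/10$ of $g$. Two elements of $L(g)$ with feet at most $\iota$ apart have the same orbit number, so they coincide. From any element of $S(g)$ we reach $L(g)$ in fewer than $k$ steps of length at most $\iota$, increasing the orbit number each time.

Suppose $v$ precedes $w$, and let $d=d(p_v,p_w)>\iota$. A Busemann function of $g^+$ drops by at least $d-0.4\,\iota\ge0.6\,d$ from $p_v$ to $p_w$. By convexity, $\angle_{p_v}(p_w,g^+)\le\arccos0.6$. Since $\arccos0.6+2\eta<\pi/2$, the inner product is positive. If $w$ precedes $v$, the same argument with $g^-$ shows that it is negative. $\square$

Let $A^-,A^+\subset\partial X$ be disjoint nonempty finite sets. We say that $A^-\times A^+$ *splits at* $v$ if, as $g$ ranges over $A^-\times A^+$:

- $v$ belongs to every $L(g)$;
- the part of $L(g)$ after $v$ depends only on $g^+$;
- the part of $L(g)$ before $v$ depends only on $g^-$.

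**Lemma 4.2.** *Let $u\in T^1_pX$ and $0<\theta\le1/2$. Suppose that $A^\pm$ have at most three points each, and that $\angle_p(\pm u,a)\le\theta$ for $a\in A^\pm$. Then the probability that $A^-\times A^+$ splits at no vector is at most $C\theta^{2/b}\log(1/\theta)$.*

*Proof.* Put $\epsilon=\theta^{1/b}$. Let $B_a$ be the Busemann function of $a$ vanishing at $p$, and define the 1-Lipschitz functions
$$h_\pm=\max_{a\in A^\pm}(-B_a).$$
Comparison with curvatures $-1$ and $-b^2$ gives the following bounds for the Gromov product (compare [Bou]):
$$\sin\big(\tfrac12\angle_q(a,a')\big)\le e^{-(a|a')_q}\le\sin^{1/b}\big(\tfrac12\angle_q(a,a')\big).$$
Also $(a|a')_q=(a|a')_p+\frac12(B_a(q)+B_{a'}(q))$. Hence
$$\angle_q(a,a')\le\pi\epsilon\,e^{h_\pm(q)}\qquad(a,a'\in A^\pm). \tag{7}$$

Parametrize each $g\in A^-\times A^+$ by arclength, with $g(0)$ nearest to $p$. We claim that
$$|h_\pm(g(t))\mp t|\le2. \tag{8}$$
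By symmetry, take $t\ge0$. Seen from $p$, the sets $A^-$ and $A^+$ are at angle at least $\pi/2$. So $d(p,g(0))<1$ by (6). By convexity, $g(t)$ is within $1$ of the point $q$ at distance $t$ on the ray from $p$ to $g^+$. Clearly $h_+(q)=t$. For $a\in A^-$, the hyperbolic law of cosines gives $t-\log2\le B_a(q)\le t$. This proves (8).

Let $\mathcal V'$ be the set of $v\in\mathcal V$ with foot point within $1$ of some $g\in A^-\times A^+$. It contains all the sets $S(g)$. Define the *level* of $v\in\mathcal V'$ as $\lfloor h_+(p_v)\rfloor$. By (8), each level has at most $C$ elements, and at level $j$ we have $h_\pm(p_v)\le\pm j+C$.

Call $v$ *$\pm$-undecided* if the inequality $\angle(\pm v,a)<\eta_v^\pm$ holds for some but not all $a\in A^\pm$. By (7), at level $j$ this has probability at most $C\epsilon e^{\pm j}$. Let $T=\lceil\log(1/\epsilon)\rceil$. Let $I$ be the infimum of $T$ and the levels of the $+$-undecided vectors. Let $J$ be the supremum of $-T$ and the levels of the $-$-undecided vectors. Summing geometric series,
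$$\mathbb P(I\le j)\le C\epsilon e^{j},\qquad\mathbb P(J\ge j)\le C\epsilon e^{-j}\qquad(j\in\mathbb Z).$$
The variable $I$ depends only on the numbers $\eta^+_v$, and $J$ only on the $\eta_v^-$. So they are independent. With $k'=k+20$,
$$\mathbb P(I\le J+2k')\le\mathbb P(J>T)+\sum_{j=-T}^{T}\mathbb P(J=j)\,\mathbb P(I\le j+2k')\le C(T+1)\epsilon^2.$$

It remains to show that $A^-\times A^+$ splits when $I>J+2k'$. Membership of $v$ in $L(g)$ is determined by the elements of $S(g)$ with feet within $\iota<1$ of $p_v$. Therefore it depends only on $g^+$ if $h_+(p_v)\ge J+2$, and only on $g^-$ if $h_+(p_v)\le I-2$.

Fix $g_0\in A^-\times A^+$, and take $v\in L(g_0)$ with foot point within $k+1$ of $g_0(J+k')$. By (8),
$$J+10\le h_+(p_v)\le I-10.$$
Changing one endpoint at a time, we see that $v$ lies in every $L(g)$. If $w$ follows $v$ in $L(g)$, then (8) gives $h_+(p_w)\ge h_+(p_v)-6\ge J+2$. So $w\in L(g')$ whenever $g'^+=g^+$, and $w$ follows $v$ there by Lemma 4.1. The same argument applies to the part before $v$. $\square$

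### 4.2 An almost quadratic estimate

**Proposition 4.3.** *If $\rho$ is essential, every unit field $u$ on a 2-complex $K$ with $F$ triangles satisfies*
$$\sum_\tau\delta_\tau^2\ge \frac{c}{F^{\,b-1}\log^b(2F)},$$
*where $c$ depends only on $N$.*

*Proof.* We may assume that all $\delta_\tau$ are smaller than a constant of our choice. To each simplex $\sigma$ of $K$ assign a geodesic $g_\sigma$, equivariantly, by applying Lemma 3.1 to the values of $u$ at its vertices. (Repeat a vertex if $\dim\sigma<2$.)

A flag $x\subset e\subset\tau$ gives sets $A^\pm=\{g_x^\pm,g_e^\pm,g_\tau^\pm\}$. These satisfy the hypothesis of Lemma 4.2, for the vector $u(x)$ and $\theta=C\delta_\tau$. If $\delta_\tau=0$, they are singletons and splitting is automatic.

*We claim that no outcome makes every flag split.* Suppose one does. Let $\mathcal K$ be the complete graph on $\mathcal V$. Each $L(g)$ is a line in $\mathcal K$, and $\Gamma$ acts freely on $\mathcal K$ because it is torsion-free. We construct a $\rho$-equivariant map from the barycentric subdivision of $K$ to $\mathcal K$.

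Send the barycenter of $\sigma$ to a vertex $v_\sigma\in L(g_\sigma)$, chosen equivariantly. For an edge $\sigma\sigma'$ of the subdivision, choose a flag containing both simplices and a vector $v$ at which it splits. Send the edge to the path that runs from $v_\sigma$ to $v$ along $L(g_\sigma)$, and then from $v$ to $v_{\sigma'}$ along $L(g_{\sigma'})$.

The homotopy class of this path does not depend on the choices. Indeed, let $w$ come from another choice, and put $g=(g_\sigma^-,g_{\sigma'}^+)$. This geodesic belongs to the product sets of both flags. So $v$ and $w$ lie on all three lines $L(g_\sigma)$, $L(g)$, $L(g_{\sigma'})$, say with $v$ first. The lines $L(g_\sigma)$ and $L(g)$ agree up to $w$, and the lines $L(g)$ and $L(g_{\sigma'})$ agree from $v$ on. Hence all three agree between $v$ and $w$, and the two paths are homotopic.

A triangle of the subdivision is a flag, so we may use the same $v$ for its three edges. Its boundary is then null-homotopic in $\mathcal K$, and the map extends equivariantly to $K$. Thus $\rho$ factors through the free group $\pi_1(\mathcal K/\Gamma)$. This contradiction proves the claim.

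Whether a flag splits depends only on its orbit, and each triangle has six flags. Lemma 4.2 and a union bound give
$$\sum_\tau\delta_\tau^{2/b}\log(1/\delta_\tau)\ge c_0>0.$$
Each term is at most $C\delta_\tau^{1/b}$. So, for a small constant $c_1$, the triangles with $\delta_\tau^{1/b}\le c_1/F$ contribute at most $c_0/2$. The others have $\log(1/\delta_\tau)\le C\log(2F)$. By Hölder's inequality,
$$\frac{c}{\log(2F)}\le\sum_\tau\delta_\tau^{2/b}\le F^{1-1/b}\Big(\sum_\tau\delta_\tau^2\Big)^{1/b}.\qquad\square$$

### 4.3 Regular meshes

**Theorem 4.4.** *Suppose that $-b^2\le\sec\le-1$ on $N$ and that $\rho$ is essential. On regular meshes of small size $r$,*
$$c\,\max\Big\{r^2,\ \frac{r^{2b-2}}{\log^b(1/r)}\Big\}\le\alpha\le\frac C{\log(1/r)}.$$
*The constants do not depend on $\rho$. In particular, $\alpha$ has order exactly $1/\log(1/r)$ when $N$ is hyperbolic.*

*Proof.* The upper bound is Theorem 2.3. For the lower bound we restrict the field to a random 2-complex.

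Take the lifted 2-skeleton of a fixed smooth triangulation of $M$, and cut each triangle into $n^2$ congruent ones. Call the result $K_n$, and give its edges weight $1$. It has at most $Cn^2$ triangles, with boundedly many around each edge.

Its resistance is at most $C\log n$. To see this, recall the discrete Sobolev inequality [BS, §4.9]: piecewise linear functions on a quasi-uniform triangulation of size $1/n$ of a plane polygon satisfy $\|v\|_\infty^2\le C\log n\,\|v\|_{H^1}^2$. Apply it, after subtracting the mean, on each of the boundedly many original triangles.

For $z\in\tilde M$, choose equivariantly a vertex $\psi(z)$ of the mesh whose barycentric coordinate at $z$ is largest. This coordinate is at least $1/(m+1)$ at $z$, so it is positive within distance $cr$ of $z$. Hence $\psi$ sends any set of diameter less than $cr$ into the vertex set of one simplex. Let $\Phi$ be the random diffeomorphism of $M$, lifted to $\tilde M$. For $n=\lceil C_1/r\rceil$ with $C_1$ large, $\psi\circ\Phi$ defines an equivariant simplicial map from $K_n$ to the mesh.

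Let $\|V\|=1$ and $H=H(V)$. We may assume that $H$ is smaller than a constant of our choice. Put $V'=V\circ\psi\circ\Phi$, a field on $K_n$. By (4), a given vertex of $K_n$ is sent to a given orbit of mesh vertices with probability at most $Cr^m$. Collapsed edges contribute nothing, so
$$\mathbb E\,H(V')\le Cn^2r^m\sum_eQ_e(V)\le CH.$$

Let $a=|V|$. By (1), $\bar a\ge c$, and at a fixed vertex $z$ of $K_n$ we have $\mathbb E\,(|V'_z|-\bar a)^2\le CH$. By Markov's inequality, some $\Phi$ gives both $H(V')\le CH$ and $\max|V'|\ge c$.

Apply Lemma 1.2 to $V'$. In the first case $H\ge c/\log n$, which suffices. In the second case, the unit field $V'/|V'|$ has $\sum\delta_\tau^2\le CH$. Propositions 3.2 and 4.3, with $F\le Cr^{-2}$, finish the proof. $\square$

### 4.4 Variable curvature

**Theorem 4.5.** *For every $\varepsilon>0$ there are a closed negatively curved 3-manifold $N$, a closed hyperbolic surface $M$ and an injective, hence essential, homomorphism $\rho$, such that $\alpha\le Cr^{2-\varepsilon}$ on all regular meshes of small size $r$.*

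*Proof.* Fix $\kappa$ large and put $\beta=\sqrt\kappa/8$. Constants may depend on $\kappa$.

*The metric.* Let $W$ be the reflection group of the regular right-angled dodecahedron in $(\mathbb H^3,h_0)$. Two of its mirrors are either orthogonal or at distance at least some $d_0>0$. Let $\sigma>0$ be a small absolute constant. Choose an even smooth function $\chi$, supported in $(-d_0/2,d_0/2)$, with
$$\chi''(0)=\kappa,\qquad\chi''\ge-\sigma,\qquad|\chi|,|\chi'|\le\sigma.$$
For example, let $\chi''$ be a very narrow bump of height $\kappa$, compensated by a low and wide one.

Put $\psi=\sum_Z\chi(d_{h_0}(\cdot,Z))$, summed over the mirrors $Z$, and let $X=(\mathbb H^3,e^{2\psi}h_0)$. At each point at most three terms are nonzero. Each has Hessian at least $-\sigma h_0$. The formula for a conformal change gives, for every tangent plane $\varpi$,
$$e^{2\psi}\sec(\varpi)\le-1-\operatorname{tr}_\varpi\operatorname{Hess}\psi.$$
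So $\sec\le-1/2$ everywhere, and $\sec\le-\kappa/2$ on planes containing a normal vector of a mirror. The new metric is $W$-invariant and 2-bi-Lipschitz to $h_0$. The mirrors remain totally geodesic, being fixed sets of isometries.

Let $\Sigma$ be a mirror. It is tiled by right-angled pentagons. The reflections in the mirrors that cross $\Sigma$ along the sides of one tile generate a group $W_0$, which acts simply transitively on the tiles and preserves each side of $\Sigma$. Take a torsion-free subgroup $\Gamma$ of finite index in $W$. Put $N=X/\Gamma$ and $M=\Sigma/(\Gamma\cap W_0)$, with the metric $h_0$ on $M$, and let $\rho$ be the inclusion.

*Radial vectors.* Put $T=(2/\beta)\log(1/r)$. Using $h_0$-geodesics normal to $\Sigma$, let $q(z)$ be the point at height $T$ above $z\in\Sigma$. For a tile $P$ with center $z_P$, let $o_P$ be the point at depth $6\log(1/r)$ below $z_P$. The map $q$ is $Ce^T$-Lipschitz.

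From now on we use the metric of $X$. Let $v_P$ be the unit vector at $o_P$ pointing toward $z_P$. For $z\in\partial P$, let $U_P(z)$ be the unit vector at $q(z)$ pointing away from $o_P$. By stability of quasi-geodesics, $[o_P,q(z)]$ passes within $C$ of $z$ and of $z_P$. Since $d(o_P,z_P)\ge3\log(1/r)$ and $\sec\le-1/2$,
$$\angle(v_P,q(z))\le Cr^2. \tag{9}$$
We claim that, for any two tiles $P,P'$ containing $z$,
$$|U_P(z)-U_{P'}(z)|\le Cr^2. \tag{10}$$

It is enough to treat tiles exchanged by the reflection in a mirror $Z$ through $z$. Then $q(z)\in Z$, and the difference in (10) is twice the component of $U_P(z)$ normal to $Z$. Let $\gamma$ be the unit speed geodesic from $q(z)$ to $o_P$, and put $y(t)=d(\gamma(t),Z)$. The normal component has length $y'(0)$.

At some time $t_1\ge T/2-C$, the geodesic $\gamma$ is within $C$ of $z$. Comparison with the segment $[q(z),z]\subset Z$ gives $y(t)\le Ce^{-(t_1-t)/\sqrt2}$ on $[0,t_1]$. Since $y$ is convex and $y(0)=0$, we have $0\le y'(t)\le y(t+1)$. Thus $y$ and $y'$ are as small as we please on $[0,t_2]$, where $t_2=t_1-C$.

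In a fixed neighborhood of $Z$, the Riccati equation gives $\operatorname{Hess}d_Z\ge\frac\kappa4d_Z$ on the orthogonal complement of $\nabla d_Z$. So on $[0,t_2]$,
$$y''\ge\frac\kappa4\,y\,(1-y'^2)\ge4\beta^2y.$$
By Sturm comparison, $y(t_2)\ge y'(0)\sinh(2\beta t_2)/(2\beta)$. Hence $y'(0)\le Ce^{-\beta T}=Cr^2$, which proves (10).

*The field.* Let $Y$ be the 1-skeleton of the tiling. Working in disjoint coordinate rectangles of $M$, replace a middle piece of each side by a square wave of fixed amplitude and wavelength $C_1r$. This gives an isotopic tiling, with 1-skeleton $Y_r$, whose tiles we identify with the original ones. Each wave has length at least $c/r$. For large $C_1$, points of $Y_r$ at distance at most $3\Lambda r$ are at distance at most $Cr$ along $Y_r$.

Define $\zeta\colon Y_r\to Y$ by mapping each wave onto its whole side at constant speed, and collapsing the rest to the corners. Then points of $Y_r$ at distance at most $3\Lambda r$ have images on a common side, at distance at most $Cr^2$.

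Call a mesh vertex $x$ *near* if $d(x,Y_r)\le\Lambda r$, and *far* otherwise. If $x$ is far and lies in the tile $P$, put $V_x=v_P$. If $x$ is near, let $z_x$ be the image under $\zeta$ of a nearest point of $Y_r$, and put $V_x=U_P(z_x)$ for some tile $P$ containing $z_x$. Make these choices equivariantly. There are three kinds of edges $xy$.

- *Both ends are far.* They lie in the same tile, so $Q_{xy}(V)=0$.
- *The vertex $x$ is far, in the tile $P$, and $y$ is near.* Then $z_y\in\partial P$. By (9) and (10), the pair $(V_x,V_y)$ is within $Cr^2$ of the pair of unit tangents to $[o_P,q(z_y)]$. The latter lies in the kernel of $Q$, by (Q2). The segment has length at most $C\log(1/r)$, so (Q4) gives $Q_{xy}(V)\le Cr^4\log^2(1/r)$.
- *Both ends are near.* Then $z_x,z_y$ lie on the boundary of a common tile $P$, and $d(q(z_x),q(z_y))\le Ce^Tr^2$. Use (10), the derivative bound for the radial field from $o_P$, and (Q4). We get $Q_{xy}(V)\le Cr^{4-4/\beta}$.

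There are at most $Cr^{-2}$ edges, of bounded weight, and $\|V\|^2=A\ge c$. Hence $\alpha\le Cr^{2-4/\beta}$. Choose $\kappa$ so that $4/\beta\le\varepsilon$. $\square$

## 5. Discrete heat flow

The discrete heat flow with stepsize $t$ is the iteration $f_{k+1}=\exp_{f_k}(-t\operatorname{grad}E(f_k))$. As in [GLM1, §4], strong convexity gives a convergence rate, now in all dimensions and with the bounds on $\alpha$ proved above.

**Corollary 5.1.** *Suppose that $N$ is negatively curved and $\rho$ is essential, or that we are in the setting of §3.3. On any mesh there is a unique discrete harmonic map $f^*$. Let $\beta$ bound the Hessian on the compact set $\{E\le E(f_0)\}$. For $0<t\le1/\beta$,*
$$d(f_k,f^*)^2\le\frac2\alpha\,(1-\alpha t)^k\,\big(E(f_0)-E(f^*)\big).$$

*Proof.* Since $\alpha>0$, sublevel sets are compact and $E$ has a unique critical point. By Taylor's formula, each step stays in the sublevel set and lowers $E$ by at least $\frac t2\|\operatorname{grad}E\|^2$. Strong convexity gives
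$$\|\operatorname{grad}E(f)\|^2\ge2\alpha\big(E(f)-E(f^*)\big)\ge\alpha^2d(f,f^*)^2.$$
The first inequality shows that $E-E(f^*)$ contracts by the factor $1-\alpha t$ at each step. The second converts this into the stated bound. $\square$
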